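# Prikry forcing can add $2^\kappa$ Cohen subsets of $\kappa$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benhamou and Gitik built models in which Prikry forcing with a $\kappa$-complete ultrafilter on $\kappa$ adds $\kappa^+$, or $\kappa^{++}$, Cohen subsets of $\kappa$. We show that, for every $\lambda\ge\kappa$, an ultrafilter adding $\lambda$ Cohen subsets exists in every $\mathrm{Add}(\kappa,\lambda)$-extension in which $\kappa$ is measurable. This gives the maximal number $2^\kappa$, for arbitrary values of $2^\kappa$. We characterize the ultrafilters that add $\lambda$ Cohen subsets and show that the exact number added can be prescribed. We also obtain $2^\kappa$ Cohen subsets directly from large cardinals, without preparatory forcing.

## 1. Introduction

A *measure* is a nonprincipal $\kappa$-complete ultrafilter on a set of size $\kappa>\omega$. We write $\Pr(U)$ for tree Prikry forcing with a measure $U$ on $\kappa$. It is equivalent to the forcing $\mathrm{Prikry}(U)$ of [3]. We say that $\Pr(U)$ *adds* $\mathbb Q$ if every $\Pr(U)$-extension contains a $\mathbb Q$-generic filter over the ground model.

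### Previous results

Benhamou and Gitik [2] showed that $\Pr(U)$ can add $\mathrm{Add}(\kappa,1)$. In [3] they proved the following under GCH, using a specially designed iteration of lottery sums.

* If $\kappa$ is measurable, then in a cofinality-preserving extension satisfying GCH, some $\Pr(U)$ adds $\mathrm{Add}(\kappa,\kappa^+)$.
* Given a $(\kappa,\kappa^{++})$-extender, there is a cofinality-preserving extension in which some $\Pr(U)$ adds $\mathrm{Add}(\kappa,\kappa^{++})$.

To my knowledge these are still the best results for ultrafilters on $\kappa$.

Benhamou, Gitik and Hayut [4] characterized the distributive projections of tree Prikry forcings that have size $\kappa$. For fine ultrafilters on $P_\kappa(\lambda)$, Benhamou, Thei and Weltsch [7] characterized the projections of size at most $\lambda$, with partial results on larger ones. Benhamou and Goldberg [6] showed that $\lambda$-supercompact Prikry forcing absorbs many forcings of size $\lambda$. For $\lambda>\kappa$ these Prikry forcings collapse $\lambda$. For $\lambda=\kappa$ the size restriction excludes $\mathrm{Add}(\kappa,\kappa^+)$.

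### New results

The main theorem needs no GCH, no extender and no special preparation.

**Theorem A.** *Let $\kappa\le\lambda$ be cardinals of a model $V_0$ of ZFC, with $\kappa$ regular, and let $F$ be $\mathrm{Add}(\kappa,\lambda)$-generic over $V_0$. Suppose that $\kappa$ is measurable in $V_0[F]$. Then in $V_0[F]$ there is a measure $W$ on $\kappa$ such that $\Pr(W)$ adds $\mathrm{Add}(\kappa,\lambda)$ over $V_0[F]$. Moreover, $W$ contains all clubs and the set of inaccessibles.*

Recall that $\kappa$ is *$\lambda$-tall* if there is an elementary $j:V\to M$ with critical point $\kappa$ such that $j(\kappa)>\lambda$ and ${}^\kappa M\subseteq M$.

**Theorem B.** *Assume GCH. Let $\lambda$ be a cardinal with $\mathrm{cf}(\lambda)>\kappa$, and let $\kappa$ be $\lambda$-tall. There is a cofinality-preserving extension in which $2^\kappa=\lambda$ and the following holds. For every cardinal $\mu\in[\kappa,\lambda]$ with $\mathrm{cf}(\mu)\ge\kappa$, there is a measure $W_\mu$ on $\kappa$ such that $\Pr(W_\mu)$ adds $\mathrm{Add}(\kappa,\mu)$ but not $\mathrm{Add}(\kappa,\mu^+)$.*

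*In particular, $\Pr(W_\lambda)$ adds $\mathrm{Add}(\kappa,2^\kappa)$. If $\lambda=\kappa^+$, the extension satisfies GCH.*

The cases $\lambda=\kappa^+$ and $\lambda=\kappa^{++}$ contain the two theorems of [3]. The bound $2^\kappa$ is optimal, and tallness is necessary. Indeed, if $\Pr(U)$ adds $\mathrm{Add}(\kappa,\lambda)$, then $\lambda\le2^\kappa<j_U(\kappa)$ (see §2), so $\kappa$ is $\lambda$-tall. A related separation of $\kappa^+$ from $\kappa^{++}$, for the Galvin property, is due to Gitik and Herpe [11].

Both theorems use an exact criterion. Let $C(I)$ be the poset of partial functions from $I$ to $2$ of size less than $\kappa$. Thus $C(\lambda)\cong\mathrm{Add}(\kappa,\lambda)$ for $\lambda\geq\kappa$. A function $x\in{}^I2$ *meets* $D\subseteq C(I)$ if it extends a member of $D$. A sequence $\langle x_\nu\rangle$ in ${}^I2$ is *$U$-generic* if, for each dense $D\subseteq C(I)$, the function $x_\nu$ meets $D$ for $U$-almost every $\nu$.

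**Theorem C.** *For a measure $U$ on $\kappa$ and a cardinal $\lambda\ge\kappa$, the following are equivalent.*

1. *There is a $U$-generic sequence in ${}^\lambda2$.*
2. *$\Pr(U)$ adds $\mathrm{Add}(\kappa,\lambda)$.*
3. *Some condition of $\Pr(U)$ forces that there is a $V$-generic filter for $\mathrm{Add}(\kappa,\lambda)$.*

This is an analogue, for arbitrarily many Cohen sets, of the theorem of Błaszczyk and Shelah [8] relating Cohen reals to Baumgartner's nowhere dense ultrafilters [1].

The last two theorems involve no preparatory forcing. The principle $\diamondsuit^-_{\rm thin}(U)$, recalled in §6, was introduced by Benhamou and Goldberg [5] to obtain failures of the Galvin property. That property says that among any $2^\kappa$ members of $U$ there are $\kappa$ whose intersection is in $U$.

**Theorem D.**

1. *If $U$ is a measure on $\kappa$ and $\diamondsuit^-_{\rm thin}(U)$ holds, then $\Pr(U)$ adds $\mathrm{Add}(\kappa,2^\kappa)$.*
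2. *If $\kappa$ is superstrong via an embedding $j$ with $\mathrm{cf}(j(\kappa))>2^\kappa$, then some $\Pr(U)$ adds $\mathrm{Add}(\kappa,2^\kappa)$.*
3. *Assume the Ultrapower Axiom and that every irreducible ultrafilter is Dodd sound. Let $U$ be a measure on $\kappa$. If $U$ has the Galvin property, then $\Pr(U)$ does not add $\mathrm{Add}(\kappa,1)$. Otherwise it adds $\mathrm{Add}(\kappa,2^\kappa)$.*

The hypotheses of part 3 hold in the known canonical inner models; see [5].

A cardinal $\kappa$ is *$\kappa$-compact* if every $\kappa$-complete filter on $\kappa$ extends to a $\kappa$-complete ultrafilter. Strongly compact cardinals have this property.

**Theorem E.** *Let $\kappa$ be $\kappa$-compact, and let $B$ be a complete Boolean algebra that adds no new sequences of ordinals of length less than $\kappa$. Then $B$ embeds completely into the completion of $\Pr(U)$ for some measure $U$ on $\kappa$ if and only if $B\setminus\{0\}$ is a union of $\kappa$ many $\kappa$-complete filters. In particular, some $\Pr(U)$ adds $\mathrm{Add}(\kappa,2^\kappa)$.*

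The necessity of this condition, and its sufficiency for forcings of size $\kappa$, appear in [4].

## 2. The criterion

A condition of $\Pr(U)$ is a tree of finite increasing sequences from $\kappa$. It has a stem, and every node extending the stem has a $U$-large set of immediate successors. Subtrees are stronger. We use two standard facts [10].

* Fewer than $\kappa$ conditions with the same stem have a common extension with that stem.
* Every statement can be decided by shrinking a condition without changing its stem.

The generic sequence is denoted by $\langle c_n:n<\omega\rangle$.

Since $\kappa$ is inaccessible, $C(I)$ is $\kappa$-closed and $\kappa^+$-cc. For $p\in C(I)$ put $[p]=\{x\in{}^I2:p\subseteq x\}$. A set $K\subseteq{}^I2$ is *nowhere dense* if $\{p:[p]\cap K=\emptyset\}$ is dense. For $|I|\ge\kappa$, the nowhere dense sets form a $\kappa$-complete ideal containing the singletons. They also have the following local property.

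**(L)** If $D$ is predense and $K\cap[p]$ is nowhere dense for every $p\in D$, then $K$ is nowhere dense.

A sequence fails to be $U$-generic exactly when $U$-almost all of its terms lie in one nowhere dense set. Call $U$ *$\lambda$-Cohen* if there is a $U$-generic sequence in ${}^\lambda2$.

Limits along ultrafilters are taken coordinatewise. If $y=\lim_Ux_\nu$, then on any given set of fewer than $\kappa$ coordinates, almost every $x_\nu$ agrees with $y$.

Recall that a set $X$ belongs to the sum $\sum_UU_\nu$ if $\{\nu:\{t:(\nu,t)\in X\}\in U_\nu\}\in U$.

**Lemma 1.** *Let $U$ be a measure on $\kappa$, and let $U_\nu$ be a measure for each $\nu<\kappa$. If none of these measures is $\lambda$-Cohen, then $\sum_UU_\nu$ is not $\lambda$-Cohen.*

*Proof.* Let points $x_{\nu,t}\in{}^\lambda2$ be given. For each $\nu$, choose a nowhere dense $K_\nu$ containing $x_{\nu,t}$ for $U_\nu$-almost every $t$, and let $x_\nu=\lim_{U_\nu}x_{\nu,t}$.

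The sequence $\langle x_\nu\rangle$ is not $U$-generic. So there are $A\in U$ and a maximal antichain $\{p_i:i<\kappa\}$, possibly listed with repetitions, such that $x_\nu\notin[p_i]$ for all $\nu\in A$ and $i<\kappa$. Put
$$K=\bigcup_{\nu<\kappa}\Big(K_\nu\setminus\bigcup_{i<\nu}[p_i]\Big).$$
Since $K\cap[p_i]\subseteq\bigcup_{\nu\le i}K_\nu$, the set $K$ is nowhere dense by (L).

For $\nu\in A$, almost every $x_{\nu,t}$ lies in $K_\nu$ and agrees with $x_\nu$ on $\bigcup_{i<\nu}\mathrm{dom}(p_i)$. Every such $x_{\nu,t}$ lies in $K$. ∎

**Proof of Theorem C.** (1)⇒(2). Addition is coordinatewise, modulo 2. Let $\langle x_\nu\rangle$ be $U$-generic. Put $y=\lim_Ux_\nu$ and $z_\nu=x_\nu+y$. Translation by a fixed function is an automorphism of $C(\lambda)$. Hence $\langle w+z_\nu\rangle$ is $U$-generic for every $w\in{}^\lambda2$.

For each $\alpha<\lambda$ we have $z_\nu(\alpha)=0$ for almost every $\nu$. By density, $z_{c_n}(\alpha)=0$ for all but finitely many $n$. So in the Prikry extension we can define
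$$g=\sum_{n<\omega}z_{c_n}\in{}^\lambda2 .$$

Let $D\in V$ be dense in $C(\lambda)$, and let $T$ be a condition with stem $s$. Put $w=\sum_{n<|s|}z_{s(n)}$. Choose $\nu$ with $s^\frown\nu\in T$ and $p\in D$ with $p\subseteq w+z_\nu$. By $\kappa$-completeness, the set
$$A=\{\xi:z_\xi\text{ vanishes on }\mathrm{dom}(p)\}$$
is in $U$. Extend the stem to $s^\frown\nu$ and restrict all later entries to $A$. The resulting condition forces $p\subseteq\dot g$. Therefore the filter $\{p\in C(\lambda)^V:p\subseteq g\}$ is $V$-generic.

(2)⇒(3) is trivial.

(3)⇒(1). Let $\dot g$ name a function from $\lambda$ to $2$, and let $T_0$, with stem $s_0$, force that $\dot g$ is $C(\lambda)$-generic. For each stem $s$, let $x_s(\alpha)$ be the unique value of $\dot g(\alpha)$ that is forced by some condition with stem $s$.

Suppose that $U$ is not $\lambda$-Cohen. By Lemma 1, no finite power $U^n$ is $\lambda$-Cohen. Taking a countable union, we get a nowhere dense $K$ for which $s=s_0$ has the following property:
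$$x_s\in K,\quad\text{and for all }n\ge1,\ \ x_{s^\frown t}\in K\text{ for }U^n\text{-almost every }t.$$
If $s$ has this property, then so does $s^\frown\nu$ for almost every $\nu$. Hence there is a condition $T\subseteq T_0$ with stem $s_0$ such that $x_s\in K$ for every $s\in T$ extending $s_0$.

Since $T$ forces that $\dot g$ is generic, some extension of $T$ forces $p\subseteq\dot g$ for some $p$ with $[p]\cap K=\emptyset$. If $s$ is the stem of this extension, then $p\subseteq x_s\in K$. This is a contradiction. ∎

If $\lambda>2^\kappa$, then for any sequence $\langle x_\nu:\nu<\kappa\rangle$ in ${}^\lambda2$ there is a set of $\kappa$ coordinates on which every $x_\nu$ is constant. The range of the sequence is then nowhere dense. So $\Pr(U)$ never adds $\mathrm{Add}(\kappa,(2^\kappa)^+)$.

The next lemma will give our negative results. A measure on $\kappa$ is a *p-point* if every function $\kappa\to\kappa$ is either constant or ${<}\kappa$-to-one on a set of measure one.

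**Lemma 2.** *Let $W$ be a measure on $\kappa$, and let $\langle x_\nu\rangle$ be a $W$-generic sequence in ${}^\kappa2$.*

1. *$W$ is not a p-point.*
2. *There is $\ell:\kappa\to\kappa$, nonconstant modulo $W$, such that for all dense open sets $D_i\subseteq C(\kappa)$, $i<\kappa$,*
$$\{\nu:\exists\xi<\nu\ \forall i\le\ell(\nu)\ \ x_\nu{\restriction}\xi\in D_i\}\in W.$$

*Proof.* Let $y=\lim_Wx_\nu$. By genericity, almost every $x_\nu$ differs from $y$. Let $\ell(\nu)$ be the first coordinate at which they differ, or $0$ if there is none. By the definition of $y$, the function $\ell$ is nonconstant modulo $W$.

Let $E=\{p\in{}^{<\kappa}2:p\not\subseteq y\}$, a dense set. For $p\in E$, let $d(p)$ be the first coordinate at which $p$ differs from $y$. If $x_\nu\in[p]$, then $\ell(\nu)=d(p)$.

(1) Suppose that $\ell$ is ${<}\kappa$-to-one on $A\in W$. Then for each $p\in E$, the set $[p]$ contains fewer than $\kappa$ points of $\{x_\nu:\nu\in A\}$. By (L), the latter set is nowhere dense. This contradicts genericity.

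(2) The set $D=\{p\in E:p\in D_i\text{ for all }i\le d(p)\}$ is dense. Let $A$ be the set of $\nu$ such that $x_\nu{\restriction}\xi\notin D$ for all $\xi<\nu$. If $p\in D$, $\nu\in A$ and $x_\nu\in[p]$, then $\nu\le\mathrm{dom}(p)$. By (L), $\{x_\nu:\nu\in A\}$ is nowhere dense, so $A\notin W$. Every $\nu\notin A$ belongs to the displayed set. ∎

## 3. Proof of Theorem A

As in [3], we use two copies of a normal measure and set aside a block of Cohen information at the first step. The new point is that this block can be taken from the given generic, by moving one of its rows.

Since $\kappa$ is measurable in $V_0[F]$, it is inaccessible in $V_0$. The poset $C(\lambda)$ is the same in both models. Regard $F$ as a generic function $\kappa\times\lambda\to2$ for $C(\kappa\times\lambda)$, with rows $F_\nu\in{}^\lambda2$ for $\nu<\kappa$.

Work in $V_0[F]$ and fix a normal measure $U$ on $\kappa$. "For almost all $(a,b)$" means "for $U$-almost every $a$, for $U$-almost every $b$". We need only consider limit ordinals $a<b<\kappa$.

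**Moving a row.** Let $F^a$ be obtained from $F$ by deleting row $a$:
$$F^a_{a+n}=F_{a+n+1}\quad(n<\omega),\qquad F^a_\xi=F_\xi\ \text{ for all other }\xi.$$
Let $F^{ab}$ be obtained by inserting the deleted row at position $b$:
$$F^{ab}_b=F_a,\qquad F^{ab}_{b+n+1}=F^a_{b+n}\quad(n<\omega),\qquad F^{ab}_\xi=F^a_\xi\ \text{ for all other }\xi .$$
These arrays have four properties.

* **(i)** $F^a$ is generic over $V_0$, the row $F_a$ is $C(\lambda)$-generic over $V_0[F^a]$, and $V_0[F]=V_0[F^a][F_a]$. This is the product lemma.
* **(ii)** $F^{ab}$ is generic over $V_0$, since it arises from $F$ by a permutation of the rows that lies in $V_0$.
* **(iii)** If $q\subseteq F$ is a condition, then $q\subseteq F^{ab}$ whenever $a$ is above all rows mentioned by $q$.
* **(iv)** If $q\subseteq F^a$ is a condition, then $q\subseteq F^{ab}$ whenever $b$ is above all rows mentioned by $q$.

**The measure.** For $X\subseteq\kappa$, choose a name $\tau\in V_0$ for a subset of $\kappa$ with $\tau^F=X$. Define
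$$X\in W\iff b\in\tau^{F^{ab}}\ \text{ for almost all }(a,b).\tag{$*$}$$
This does not depend on the name. If $\sigma^F=\tau^F$, then some $q\subseteq F$ forces $\sigma=\tau$. By (ii) and (iii), $\sigma^{F^{ab}}=\tau^{F^{ab}}$ for almost all $(a,b)$.

Applying $(*)$ to the canonical name for $\kappa\setminus\tau$ shows that exactly one of $X$ and $\kappa\setminus X$ is in $W$.

Now let $\langle X_i:i<\gamma\rangle$ be a sequence of subsets of $\kappa$, with $\gamma<\kappa$. A name for this sequence gives names $\tau_i$ for the $X_i$ and a name $\tau$ forced to equal $\bigcap_i\tau_i$. Since $U^2$ is $\kappa$-complete, $(*)$ shows that $\bigcap_iX_i\in W$ if and only if every $X_i\in W$.

So $W$ is a $\kappa$-complete ultrafilter. Check names show that $W\cap V_0=U\cap V_0$. Hence $W$ is nonprincipal and contains the set of inaccessibles.

**The rows of $F$ form a $W$-generic sequence.** Let $D\in V_0[F]$ be dense in $C(\lambda)$. Write $D=\dot D^F$, where the trivial condition forces that $\dot D$ is dense. Let $\tau$ name the set $\{\nu:\dot F_\nu\text{ meets }\dot D\}$.

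Fix a limit ordinal $a$. The set $\dot D^{F^a}$ is dense and belongs to $V_0[F^a]$. By (i), it contains some $p\subseteq F_a$. Choose $q\subseteq F^a$ forcing $\check p\in\dot D$. By (iv), for all sufficiently large $b$,
$$p\in\dot D^{F^{ab}}\qquad\text{and}\qquad p\subseteq F_a=F^{ab}_b .$$
Thus $b\in\tau^{F^{ab}}$. By $(*)$, $\{\nu:F_\nu\text{ meets }D\}\in W$.

Theorem C, applied in $V_0[F]$, now shows that $\Pr(W)$ adds $\mathrm{Add}(\kappa,\lambda)$.

**Clubs.** Let $\dot C$ be forced to be a club in $\kappa$, and fix $a$. There is a club of $b$ with the following property: unboundedly many ordinals below $b$ are forced into $\dot C$ by conditions $q\subseteq F^a$ whose rows lie below $b$. By (iv), $b\in\dot C^{F^{ab}}$ for all such $b>a$. Since $U$ is normal, $\dot C^F\in W$. ∎

**Remark.** Let $g$ be the Cohen generic added by $\Pr(W)$. Then $V_0[F][g]$ is again an $\mathrm{Add}(\kappa,\lambda)$-extension of $V_0$. By weak homogeneity, $\kappa$ is still measurable in this intermediate model of the Prikry extension.

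## 4. An upper bound

**Proposition 3.** *Carry out the construction of §3 with $\mu$ in place of $\lambda$, where $\mu^{<\kappa}=\mu$. Assume:*

**(Bd)** *every $h:\kappa\to\kappa$ in $V_0[F]$ is strictly bounded, modulo $U$, by a function $\kappa\to\kappa$ in $V_0$.*

*Then $\Pr(W)$ does not add $\mathrm{Add}(\kappa,\mu^+)$.*

*Proof.* Otherwise Theorem C gives a $W$-generic sequence $\langle x_\nu\rangle$ in ${}^{\mu^+}2$. Fix a name for it that is forced to be a $\kappa$-sequence in ${}^{\mu^+}2$. Let $x^{ab}$ be the $b$-th term of the interpretation of this name by $F^{ab}$. Let $y_a$ be the $U$-limit of $x^{ab}$ as $b$ varies.

By (i), $y_a$ lies in an extension of $V_0[F^a]$ by $C(\mu)$, a forcing of size $\mu$. So a single condition $r\subseteq F_a$ forces $\mu^+$ many coordinates of $y_a$ to have one and the same value. Hence $y_a$ is constant on some set $S_a\in V_0[F^a]$ of size $\kappa$.

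Choose names for the sets $S_a$. By the $\kappa^+$-cc, there is a sequence $\langle\sigma_k:k<\kappa\rangle\in V_0$ of names, each forced to be a subset of $\mu^+$ of size $\kappa$, such that
$$S_a=\sigma_{h(a)}^{F^a}$$
for some $h:\kappa\to\kappa$ in $V_0[F]$. By the $\kappa^+$-cc again, all the $\sigma_k$ are forced to be contained in one set $S\in V_0$ of size $\kappa$. By (Bd), fix $f\in V_0$ with $h(a)<f(a)$ for almost every $a$.

Restrict all the functions above to $S$, and identify $S$ with $\kappa$ by a bijection in $V_0$. The restricted sequence $\langle x_\nu\rangle$ is still $W$-generic. For $i<\kappa$, let $\dot D_i$ name the dense open set
$$\{p\in C(S):p\text{ takes both values on }\sigma_k\text{ for every }k<f(i)\}.$$

Take $\ell$ from Lemma 2, with a name $\dot\ell$. For almost all $(a,b)$ we have $\dot\ell^{F^{ab}}(b)\ge a$. Otherwise, $\kappa$-completeness in $b$ and then normality in $a$ would make this value constant almost everywhere, and $\ell$ would be constant modulo $W$.

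Apply Lemma 2(2) to the sets $\dot D_i^F$, and then use $(*)$. For almost all $(a,b)$ there is $\xi<b$ such that
$$x^{ab}{\restriction}\xi\in\dot D_a^{F^{ab}}.$$
Fix $a$ such that this holds for almost every $b$, and such that $h(a)<f(a)$. By normality and $\kappa$-completeness, $x^{ab}{\restriction}\xi$ is a fixed condition $p$ for almost every $b$. Thus $p\subseteq y_a$.

Some $q\subseteq F^a$ decides whether $\check p\in\dot D_a$. By (iv) it decides this positively, so $p\in\dot D_a^{F^a}$. Then $p$, and hence $y_a$, takes both values on $S_a$. This is a contradiction. ∎

## 5. Proof of Theorem B

We need a model to which Theorem A and Proposition 3 apply. It comes from Woodin's method for violating GCH at a measurable; see [9, §25] and, for tall cardinals, [13]. We give the argument because we need the exact form of the final model, as well as (Bd).

**Proposition 4.** *Under the hypotheses of Theorem B, there is a cofinality-preserving extension $V^*=V_0[F']$ of $V$, where $V_0\supseteq V$, such that:*

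* *$F'$ is $\mathrm{Add}(\kappa,\lambda)$-generic over $V_0$;*
* *in $V^*$, $2^\kappa=\lambda$, and $\mu^{<\kappa}=\mu$ for every cardinal $\mu$ with $\mathrm{cf}(\mu)\ge\kappa$;*
* *in $V^*$ there is a normal measure $U$ on $\kappa$ satisfying (Bd) over $V_0$.*

*If $\lambda=\kappa^+$, then $V^*$ satisfies GCH.*

*Proof.* We use three standard tools [9, §§8, 15].

* *Counting.* Suppose an inner model $N$ is closed under $\kappa$-sequences and $Q$ is $\kappa^+$-closed in $N$. If $N$ contains at most $\kappa^+$ maximal antichains of $Q$, counted in the ambient model, then an $N$-generic filter exists there.
* *Closure.* If $N$ is closed under $\kappa$-sequences in $V$ and $G$ is $V$-generic for a $\kappa^+$-cc forcing belonging to $N$, then $N[G]$ is closed under $\kappa$-sequences in $V[G]$.
* *Transfer.* Say that $k:N\to M$ has *width at most $\rho$* if every element of $M$ is $k(e)(s)$ for some $s$ and some function $e\in N$ with $|\mathrm{dom}(e)|^N\le\rho$. This property persists when $k$ is lifted. Suppose it holds, and that in $N$ the intersection of $\rho$ dense open subsets of $Q$ is dense. Then the image of an $N$-generic filter on $Q$ generates an $M$-generic filter on $k(Q)$.

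**Step 0: factoring the embedding.** Let $j:V\to M$ witness $\lambda$-tallness, and put $\Sigma={}^\kappa(\lambda+1)$. The class
$$\{j(h)(s):s\in\Sigma,\ h\text{ a function on }V_\kappa\}$$
is an elementary substructure of $M$. It contains $\lambda+1$. It is closed under $\kappa$-sequences, because $\kappa$ members of $\Sigma$ can be coded by one. After collapsing, we may assume that it is all of $M$. Then $j$ has width at most $\kappa$.

Let $i:V\to N$ be the ultrapower by the measure derived from $j$ and the pair $(\kappa,\lambda)$. Let $k:N\to M$ be the factor map. Then $k(\kappa)=\kappa$, and $k(\bar\lambda)=\lambda$ for some $\bar\lambda<i(\kappa)$. By GCH we have $|\Sigma|^M=\lambda$, so $k$ has width at most $\bar\lambda$. Also $|\bar\lambda|=|i(\kappa^+)|=\kappa^+$.

**Step 1: arranging $j(f)(\kappa)=\lambda$ for some $f:\kappa\to\kappa$.** If $\lambda=\kappa^+$, take $j=i$ to be a normal ultrapower and let $f(\alpha)=\alpha^+$.

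Otherwise use Woodin's fast function forcing $\mathbb F$; see [12]. Its conditions are partial functions $p$ from $\kappa$ to $\kappa$ such that every $\gamma\in\mathrm{dom}(p)$ is an inaccessible closed under $p$, and $|p{\restriction}\gamma|<\gamma$ for every inaccessible $\gamma\le\kappa$. It has size $\kappa$. For every regular $\gamma$, below densely many conditions it factors into a part of size at most $\gamma$ and a $\gamma^+$-closed part. So it preserves cofinalities and GCH.

Below the condition $\{(\kappa,\bar\lambda)\}$, the forcing $i(\mathbb F)$ is the product of $\mathbb F$ and a forcing that is $\bar\lambda^+$-closed in $N$. In $V$, build an $N$-generic for the second factor by counting, and transfer it along $k$. If $f$ is $\mathbb F$-generic over $V$, this lifts $j$ to $V[f]$ with $j(f)(\kappa)=\lambda$. By closure, the lift still witnesses $\lambda$-tallness.

Make $f$ total by giving it the value $0$ elsewhere. Rename $V[f]$ as $V$ and repeat Step 0.

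**Step 2: the iteration.** Let $P$ be the Easton support iteration of length $\kappa$ that forces with $\mathrm{Add}(\alpha,f(\alpha))$ at each inaccessible $\alpha$ closed under $f$. Let $G*F$ be generic for $P*\mathrm{Add}(\kappa,\lambda)$.

The forcing $P$ has size $\kappa$ and is $\kappa$-cc. For regular $\gamma$, the iteration through stage $\gamma$ is $\gamma^+$-cc and the remainder is $\gamma^+$-closed. Hence $V[G][F]$ has the same cofinalities as $V$. Counting nice names gives $2^\kappa=\lambda$ there.

Write $i(P)=P*\mathrm{Add}(\kappa,\bar\lambda)*R$. The tail $R$ is $\bar\lambda^+$-closed in the corresponding extension of $N$, since its first nontrivial stage is above $i(f)(\kappa)=\bar\lambda$. Put
$$\bar F(\nu,\alpha)=F(\nu,k(\alpha))\quad(\alpha<\bar\lambda),\qquad V_1=V[G][\bar F].$$
Then $2^\kappa=\kappa^+$ in $V_1$, and $k$ lifts to $N[G][\bar F]\to M[G][F]$.

By closure and counting, $V_1$ contains an $N[G][\bar F]$-generic filter $\bar H\subseteq R$. Transfer it along $k$ to a filter $H$. We obtain lifts
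$$V[G]\xrightarrow{\ i\ }N_1=N[G][\bar F][\bar H]\xrightarrow{\ k\ }M_1=M[G][F][H],\qquad j=k\circ i.$$
The model $N_1$ is closed under $\kappa$-sequences in $V_1$, and $M_1$ is closed under $\kappa$-sequences in $V[G][F]$.

**Step 3: the final model.** Let $Q=i(\mathrm{Add}(\kappa,\lambda))$. It is $\kappa^+$-closed in $V_1$.

If $\lambda=\kappa^+$, counting gives an $N_1$-generic filter $K\subseteq Q$ in $V_1=V[G][F]$. Put $V_0=V[G]$, $F'=F$ and $V^*=V[G][F]$. This model satisfies GCH.

Suppose now that $\lambda>\kappa^+$. Every member of $Q$ is represented by a $\kappa$-sequence of conditions of $\mathrm{Add}(\kappa,\lambda)$. We view this sequence as a partial function of size at most $\kappa$ from $\kappa\times\kappa\times\lambda$ to $2$. Compatible functions represent compatible conditions. Since $2^\kappa=\kappa^+$ in $V_1$, the $\Delta$-system lemma shows that $Q$ is $\kappa^{++}$-cc there.

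Let $K$ be $Q$-generic over $V[G][F]$, and put
$$V_0=V_1[K],\qquad F'=F{\restriction}\big(\kappa\times(\lambda\setminus k''\bar\lambda)\big),\qquad V^*=V[G][F][K]=V_0[F'].$$
We have $|\lambda\setminus k''\bar\lambda|=\lambda$. By the product lemma, $F'$ is $\mathrm{Add}(\kappa,\lambda)$-generic over $V_0$ after reindexing. Both steps in $V_1\subseteq V_0\subseteq V^*$ preserve cofinalities. By Easton's lemma, $Q$ adds no $\kappa$-sequences of ordinals over $V[G][F]=V_1[F']$.

In both cases $2^\kappa=\lambda$ in $V^*$. Also, $V^*$ has the same ${<}\kappa$-sequences of ordinals as $V[G]$, where $\kappa$ is inaccessible and GCH holds from $\kappa$ on. So $\mu^{<\kappa}=\mu$ whenever $\mathrm{cf}(\mu)\ge\kappa$.

**Step 4: lifting $j$ in $V^*$.** Transfer $K$ along $k$ to get an $M_1$-generic function $F^*:j(\kappa)\times j(\lambda)\to2$. Let $F^{**}$ agree with $F^*$, except that
$$F^{**}(\nu,j(\alpha))=F(\nu,\alpha)\qquad(\nu<\kappa,\ \alpha<\lambda).$$

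We check that $F^{**}$ is $M_1$-generic. A maximal antichain $A\in M_1$ has the form $j(h)(s)$, where $h\in V[G]$ lists $\kappa$ maximal antichains of $\mathrm{Add}(\kappa,\lambda)$. So there is $Z\in V[G]$ of size $\kappa$ such that all members of $A$ have domain inside $j(Z)$.

Within $j(Z)$, the functions $F^*$ and $F^{**}$ differ only on a subset of $j''Z$. This subset has size at most $\kappa$, so it lies in $V[G][F]$, and hence in $M_1$. Flipping the values on it is an automorphism belonging to $M_1$. Therefore $F^{**}$ meets $A$.

Thus $j$ lifts to $V[G][F]\to M_1[F^{**}]$. If $\lambda>\kappa^+$, transfer $K$ along this embedding, which has width at most $\kappa$. In both cases we have lifted $j$ to $V^*$, definably in $V^*$. Let $U$ be the derived normal measure.

**Step 5: (Bd).** Let $h:\kappa\to\kappa$ be in $V^*$. The ordinal $j(h)(\kappa)$ equals $j(e)(s)$ for some $s\in\Sigma$ and some $e:V_\kappa\to\kappa$ in $V$. In $V$ define
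$$e'(\alpha)=\sup\{e(t)+1:t\in{}^\alpha(f(\alpha)+1)\}<\kappa .$$
Then $j(h)(\kappa)<j(e')(\kappa)$, so $h<e'$ modulo $U$. ∎

**Proof of Theorem B.** Work in the model $V^*=V_0[F']$ of Proposition 4, with $F'$ indexed by $\kappa\times\lambda$. Given $\mu$, regard $V^*$ as an $\mathrm{Add}(\kappa,\mu)$-extension of $V_0[F'{\restriction}(\kappa\times(\lambda\setminus\mu))]$. Property (Bd) also holds over this larger base model.

Let $W_\mu$ be the measure obtained from $U$ as in §3. By Theorem A, $\Pr(W_\mu)$ adds $\mathrm{Add}(\kappa,\mu)$. By Proposition 3, it does not add $\mathrm{Add}(\kappa,\mu^+)$. ∎

## 6. Proof of Theorem D

Let $j:V\to M$ have critical point $\kappa$. Call $j$ *thin* if there are $\delta<j(\kappa)$ and $\mathcal A\in M$ with $\mathcal A\subseteq\mathcal P(\delta)$ such that, for $\theta=|\mathcal A|^M$:

* $j(S)\cap\delta\in\mathcal A$ for every $S\subseteq\kappa$;
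* $j(f)(\theta)<\delta$ for every $f:\kappa\to\kappa$.

The principle $\diamondsuit^-_{\rm thin}(U)$ says that $j_U$ is thin.

We use $Z={}^\kappa2$ as the set of coordinates, so that $C(Z)\cong\mathrm{Add}(\kappa,2^\kappa)$. For $\beta<\kappa$ and $t:{}^\beta2\to2$, define $\Phi(t)\in{}^Z2$ by
$$\Phi(t)(y)=t(y{\restriction}\beta).$$
The domain of $\Phi$ has size $\kappa$.

**Lemma 5.** *If $j$ is thin, then there is $t\in j(\mathrm{dom}\,\Phi)$ such that $j(\Phi)(t)$ meets $j(D)$ for every dense $D\subseteq C(Z)$.*

*Proof.* Decrease $\delta$ to $\sup_f(j(f)(\theta)+1)$. This is a limit of $M$-inaccessibles, and it is still above every $j(f)(\theta)$.

Let $e:\kappa\to V_\kappa$ be a bijection listing sets in order of rank. Then $j(e)''\delta=V_\delta^M$. In $M$, list the sets $j(e)''(a\cap\delta)$, for $a\in\mathcal A$, as $\langle X_i:i<\theta\rangle$. For every $X\subseteq V_\kappa$, the set $j(X)\cap V_\delta^M$ occurs in this list.

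*Construction of $t$.* Work in $M$. From $X_i$ decode a set $E_i$ and functions $y^i_\xi\in{}^\delta2$, for $\xi<\delta$, by
$$E_i=\{r:(0,r)\in X_i\},\qquad y^i_\xi(\eta)=1\iff(1,(\xi,\eta))\in X_i .$$
Let $C_\gamma$ be the poset of partial functions from $\gamma$ to $2$ of size less than $\gamma$. Call $i$ *good* if there is an inaccessible $\gamma\in(\theta,\delta)$ such that $E_i\cap C_\gamma$ is dense in $C_\gamma$ and the $y^i_\xi$, for $\xi<\gamma$, are distinct. Let $\gamma_i$ be the least such $\gamma$.

Well-order the good indices so that $\gamma_i$ is nondecreasing. Along this order we choose $r_i\in E_i\cap C_{\gamma_i}$ so that the partial functions
$$p_i=\{(y^i_\xi,r_i(\xi)):\xi\in\mathrm{dom}(r_i)\}$$
are pairwise compatible.

At stage $i$ there are at most $\theta$ earlier functions, each of size less than $\gamma_i$. Since $\gamma_i>\theta$ is regular, their union has size less than $\gamma_i$. Its pullback along $\xi\mapsto y^i_\xi$, for $\xi<\gamma_i$, therefore belongs to $C_{\gamma_i}$. Extend this pullback to some $r_i\in E_i\cap C_{\gamma_i}$.

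Finally, let $t:{}^\delta2\to2$ extend all the $p_i$.

*Verification.* In $V$, let $D\subseteq C(Z)$ be dense. Choose a maximal antichain $A\subseteq D$, and an injective sequence $\vec y=\langle y_\xi:\xi<\kappa\rangle$ in $Z$ that covers the domains of the members of $A$. Let $E$ be the set of $r\in C(\kappa)$ such that $\{(y_\xi,r(\xi)):\xi\in\mathrm{dom}(r)\}$ extends a member of $A$. Then $E$ is dense. Put
$$X=(\{0\}\times E)\cup\{(1,(\xi,\eta)):y_\xi(\eta)=1\},$$
and choose $i$ with $X_i=j(X)\cap V_\delta^M$. Then $E_i=j(E)\cap V_\delta^M$ and $y^i_\xi=j(\vec y)_\xi{\restriction}\delta$.

Since $\kappa$ is Mahlo, for each $\beta<\kappa$ there is an inaccessible $\gamma=f(\beta)$ in $(\beta,\kappa)$ such that $E\cap C_\gamma$ is dense in $C_\gamma$ and the $y_\xi{\restriction}\gamma$, for $\xi<\gamma$, are distinct. The ordinal $j(f)(\theta)<\delta$ witnesses that $i$ is good.

So $r_i\in j(E)$, and $j(\Phi)(t)$ takes the value $r_i(\xi)$ at $j(\vec y)_\xi$ for every $\xi\in\mathrm{dom}(r_i)$. Hence $j(\Phi)(t)$ extends a member of $j(A)\subseteq j(D)$. ∎

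**Proof of Theorem D.** (1) Apply Lemma 5 to $j_U$. By Łoś's theorem, a sequence in ${}^Z2$ representing $j_U(\Phi)(t)$ is $U$-generic. Now apply Theorem C.

(2) Since $\mathrm{cf}(j(\kappa))>2^\kappa$, there is $\delta<j(\kappa)$ above $j(f)(2^\kappa)$ for all $f:\kappa\to\kappa$. Since $V_{j(\kappa)}\subseteq M$, the set $\{j(S)\cap\delta:S\subseteq\kappa\}$ belongs to $M$ and has cardinality $2^\kappa$ there. So $j$ is thin.

Take $t$ from Lemma 5, and let $U$ be the ultrafilter on $\mathrm{dom}\,\Phi$ derived from $j$ and $t$. Then $\Phi$ is a $U$-generic sequence. In particular $U$ is nonprincipal. Copy $U$ to $\kappa$ and apply Theorem C.

(3) Benhamou and Goldberg [5] proved that, under these hypotheses, the following are equivalent for a measure $U$ on $\kappa$:

* $U$ has the Galvin property;
* $\diamondsuit^-_{\rm thin}(U)$ fails;
* $U$ is Rudin–Keisler equivalent to a finitely iterated sum of $\kappa$-complete p-points on $\kappa$.

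If these statements hold, then $U$ is not $\kappa$-Cohen, by Lemmas 2(1) and 1. By Theorem C, $\Pr(U)$ does not add $C(\kappa)\cong\mathrm{Add}(\kappa,1)$. If they fail, part (1) applies. ∎

## 7. Proof of Theorem E

Suppose that $B$ is a complete subalgebra of the completion of $\Pr(U)$. For each stem $s$, the elements of $B$ that lie above some condition with stem $s$ form a $\kappa$-complete filter. These $\kappa$ filters cover $B\setminus\{0\}$.

Conversely, suppose that $B\setminus\{0\}=\bigcup_{\xi<\kappa}\mathcal F_\xi$, where each $\mathcal F_\xi$ is a $\kappa$-complete filter. Enumerate ${}^{<\kappa}\kappa$ as $\langle\sigma_\nu:\nu<\kappa\rangle$. For $\xi<\kappa$, $b\in\mathcal F_\xi$ and a dense open $D\subseteq B\setminus\{0\}$, put
$$A(\xi,b,D)=\{\nu:\xi\in\mathrm{dom}(\sigma_\nu),\ \ b\in\mathcal F_{\sigma_\nu(\xi)},\ \ \mathcal F_{\sigma_\nu(\xi)}\cap D\ne\emptyset\}.$$

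Fewer than $\kappa$ of these sets always have a common point. To see this, for each $\xi$ involved take the meet of the corresponding elements $b$, which is nonzero. By distributivity, choose $d_\xi$ below this meet and in all the corresponding sets $D$. Then choose $\nu$ such that $d_\xi\in\mathcal F_{\sigma_\nu(\xi)}$ for every $\xi$ involved.

By $\kappa$-compactness, some $\kappa$-complete ultrafilter $U$ contains all the sets $A(\xi,b,D)$. It is nonprincipal, because each $\sigma_\nu$ has bounded domain.

In the extension by $\Pr(U)$, put $\xi_0=c_0$ and $\xi_{n+1}=\sigma_{c_{n+1}}(\xi_n)$, taking $\xi_{n+1}=0$ if this is undefined. Define the filter
$$H=\{b\in B:b\in\mathcal F_{\xi_n}\text{ for all sufficiently large }n\}.$$

Suppose that a condition has a stem of length $n+1$, which determines $\xi_n$, and that $b\in\mathcal F_{\xi_n}$. Using the sets $A(\xi,b,B\setminus\{0\})$, shrink the tree level by level so that $b\in\mathcal F_{\xi_m}$ for all $m\geq n$ along every branch. The resulting condition forces $b\in\dot H$.

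Given a dense open $D$ and a condition with a stem of length $n+1$, we can extend the stem by one entry so that $\mathcal F_{\xi_{n+1}}$ contains some $b\in D$. We can then force $b\in\dot H$ as above. Hence $H$ is $V$-generic.

Every nonzero $b$ lies in some $\mathcal F_\xi$, and so is forced into $\dot H$ by a condition with stem $\langle\xi\rangle$. Therefore $b\mapsto\|b\in\dot H\|$ is a complete embedding.

Finally, $C(Z)$ is $\kappa$-closed. Each $p\in C(Z)$ is contained in some $\Phi(t)$, since the members of $\mathrm{dom}(p)$ have distinct restrictions to some $\beta<\kappa$. The $\kappa$ sets $\{p\in C(Z):p\subseteq\Phi(t)\}$ thus generate $\kappa$-complete filters that cover the nonzero elements of the completion of $C(Z)$. So some $\Pr(U)$ adds $\mathrm{Add}(\kappa,2^\kappa)$. ∎

**Remark.** The proof of (1)⇒(2) in Theorem C works for $\kappa$-complete ultrafilters on any set. Suppose that $\kappa$ is strongly compact and $2^\kappa\ge\kappa^{++}$. Any fine $\kappa$-complete ultrafilter on $P_\kappa(\kappa^+)$ that lies Rudin–Keisler above the measure just constructed then gives a Prikry forcing that adds $\mathrm{Add}(\kappa,\kappa^{++})$. So the clause about this poset in [7, Corollary 5.22] needs an additional hypothesis.
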